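\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\T{\mathcal{T}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}

\title[Flexibility and convergence of discrete conformal maps]
{Flexibility and convergence of discrete conformal maps on arbitrary triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study limits of discrete conformal maps, defined by vertex scaling without edge flips, when the shapes of the triangles are unrestricted. The limits need not be conformal. They include all orientation preserving affine maps and an open set of diffeomorphisms described by an inequality for a Schwarzian derivative. Discrete uniformizations can also converge to the wrong Riemann surface. In the other direction, we prove convergence for closed surfaces and for Jordan domains when the total curvature is controlled and the mesh and the mean circumradius tend to zero. For closed surfaces, no fixed positive bound on the circumradii is sufficient.
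\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rodin and Sullivan \cite{RS} proved Thurston's conjecture that circle packing maps converge to the Riemann mapping. Their argument has served as a model for other discretizations of conformal geometry. One first bounds the quasiconformal distortion of the discrete maps, and then uses a rigidity theorem to show that every limit is conformal. Luo, Sun and Wu \cite{LSW} carried this out for vertex scaling on suitably chosen equilateral triangulations. They also formulated the general convergence problem: granted that the vertex scaled metrics with prescribed curvatures exist, do they approximate the given Riemann surface? We show that in general they do not, and that the behavior is governed by the circumradii of the triangles.

We first fix some notation. A {\it PL metric} on a triangulated surface $(S,\T)$ is a positive function $l$ on the edges satisfying the strict triangle inequalities. It makes $S$ a union of Euclidean triangles. Its {\it curvature} $K_i$ at a vertex $i$ is $2\pi$ minus the angle sum at $i$, with $\pi$ in place of $2\pi$ at boundary vertices.

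\begin{definition}[Vertex scaling \cite{luo}]
For a function $w$ on the vertices, put $w*l(ij)=e^{w_i+w_j}l(ij)$. An orientation preserving homeomorphism between triangulated polygons in $\C$ which is linear on each triangle is {\it discrete conformal} if it changes the edge lengths from $l$ to $w*l$ for some $w$.
\end{definition}

The triangulation is kept fixed and is not assumed to be Delaunay. Its {\it mesh} $h$ is the largest edge length.

Our first result produces non-conformal limits. Let $F$ be a smooth orientation preserving embedding of an open set of $\C$ into $\C$ such that $dF$ has distinct singular values. Let $\nu$ be a smooth unit vector field along one of the two principal directions of $dF$, and put
$$u=\log|dF(\nu)|,\qquad \lambda=|dF(i\nu)|/|dF(\nu)|\neq1 .$$
Using primes for derivatives along $\nu$, define
$$k=(\arg\nu)',\qquad k_*=(\arg dF(\nu))',\qquad Q=(u')^2-2u''+k^2-k_*^2 .$$
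Here $u''-(u')^2/2$ is the Schwarzian derivative of the map induced by $F$ on arc length along an integral curve of $\nu$. A {\it flow box} is a smoothly embedded closed rectangle whose horizontal segments are integral curves of $\nu$.

\begin{theorem}\label{flex}
Suppose that on a flow box $B$,
\begin{equation}\label{ineq}
\frac{Q}{\lambda^2-1}>\max\Big\{k^2,\frac{k_*^2}{\lambda^2}\Big\}.
\end{equation}
Then on each compact subset of the interior of $B$, the map $F$ is a uniform limit of discrete conformal maps whose meshes tend to zero.
\end{theorem}

\begin{corollary}\label{open}
The uniform limits on $\overline\D$ of discrete conformal maps with meshes tending to zero include a non-empty $C^3$-open set of smooth embeddings. They also include every orientation preserving affine map.
\end{corollary}

Thus the Cauchy-Riemann equation is not merely deformed in the limit. An open set of maps appears in place of its solutions.

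The triangles used in Theorem \ref{flex} have base of order $h$ and height of order $h^2$, as in the Schwarz lantern. Their circumradii stay bounded but do not tend to zero. Let $R(\tau)$ be the circumradius of a triangle $\tau$ with sides $l_1,l_2,l_3$, and define the {\it total circumradius} of $(\T,l)$ by
$$\rho=\sum_{\tau}R(\tau)\area(\tau)=\frac14\sum_\tau l_1l_2l_3 .$$
This is the mean circumradius times the area. A bound on $\rho$ does not restrict the shape of any single triangle. For isosceles triangles of base $h$ and height $h^\beta$, $\beta\geq1$, filling a fixed region, $\rho\to0$ if and only if $\beta<2$.

Let $X$ be a closed Riemann surface and $P\subset X$ a finite set, possibly empty. We say that PL metrics $(\T_n,l_n)$ on $X$ {\it approximate} $X$ if their areas are bounded and, in complex charts on each compact subset of $X-P$, the identity maps $X\to(X,l_n)$ are uniformly bi-Lipschitz with maximal dilatations tending to $1$. Arbitrary subdivisions of a fixed polyhedral surface with cone points in $P$ are an example. We write $h_n$ and $\rho_n$ for the mesh and the total circumradius.

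\begin{theorem}\label{closed}
Suppose $(\T_n,l_n)$ approximate a closed Riemann surface $X$ of positive genus, the sums $\sum_i|K_i(l_n)|$ are bounded, $h_n\to0$ and $\rho_n\to0$. If $w_n*l_n$ are PL metrics which are flat outside $P$, then their conformal structures converge to $X$ in Teichm\"uller space.
\end{theorem}

\begin{theorem}\label{sharp}
For each $\delta>0$, Theorem \ref{closed} becomes false if $\rho_n\to0$ is replaced by the condition that all circumradii are at most $\delta$. It fails already for a torus with $P=\emptyset$.
\end{theorem}

For Jordan domains we use the setting of \cite{LSW}. Let $\Delta$ be an equilateral triangle. The {\it discrete uniformization map} of a triangulated polygonal disk with three marked boundary vertices is the discrete conformal map onto $\Delta$ sending these vertices to the corners. All triples are ordered counterclockwise.

\begin{theorem}\label{jordan}
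Let $\Omega$ be a Jordan domain with three distinct marked boundary points. Let $\Omega_n$ be triangulated polygonal disks whose boundary curves converge uniformly to $\partial\Omega$, with marked vertices converging to the marked points. Put $\kappa_n=\sum_i|K_i(\Omega_n)|$ and suppose $\kappa_n^2(h_n+\rho_n)\to0$. If the discrete uniformization maps of $\Omega_n$ exist, then they converge uniformly to the Riemann mapping $\overline\Omega\to\Delta$ sending the marked points to the corners.
\end{theorem}

Uniform convergence $f_n\to f$ means here that $f_n(z_n)\to f(z)$ whenever $z_n\in\overline{\Omega_n}$ and $z_n\to z$. As in the problem posed in \cite{LSW}, the existence of the discrete solutions is a hypothesis of Theorems \ref{closed} and \ref{jordan}. We do not prove it, and it can fail. Uniqueness is due to Bobenko, Pinkall and Springborn \cite{bps}.

Earlier convergence theorems for a fixed triangulation \cite{buck,glw,LSW,wz,lwz,gs} assume a positive lower bound on the angles, together with further conditions. If Delaunay edge flips are allowed, one obtains a different theory \cite{glsw}. In that theory, non-compact surfaces were uniformized in \cite{llrz}, and Lin and Liu \cite{ll} recently proved the convergence conjecture of \cite{LSW} for equilateral approximations.

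The maximum principle of \cite{LSW} is not available without the Delaunay condition, and we have no bound on quasiconformal constants. Instead we test the curvature equation against a bounded function of $w$. This is modelled on the truncation method of Boccardo and Gallou\"et \cite{bg}. The role of the circumradius in linear interpolation is known from finite element theory \cite{kt}.

The paper is organized as follows. In \S2 we prove Theorem \ref{sharp} by an explicit example, and in \S3 we prove Theorem \ref{flex}. Estimates for a single triangle are obtained in \S4 and are summed over the surface in \S5. Theorems \ref{closed} and \ref{jordan} are proved in \S6. Two conjectures are stated in \S7.

\section{Lantern triangulations of an annulus}

We prove Theorem \ref{sharp}. Fix $c>1$. For a large integer $N$, put $\theta=\pi/N$, $\eta=c\theta^2/2$ and $J=[1/\eta]$. Take the vertices
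$$z_{m,j}=e^{j\eta+im\theta},\qquad m\in\Z/2N\Z,\quad 0\leq j\leq J,\quad m+j\text{ even},$$
and join $z_{m,j}$ to $z_{m\pm2,j}$ and $z_{m\pm1,j\pm1}$. Since $e^\eta\cos\theta>1$ for large $N$, each row is a regular $N$-gon lying inside the next one. We therefore obtain a triangulated polygonal annulus $A_N$. A triangle near $z$ has half-base asymptotic to $|z|\theta$ and height asymptotic to $|z|(c\pm1)\theta^2/2$. Its circumradius is $|z|/(c\pm1)+o(1)$.

Let $w(z)=-\frac12\log|z|$. In the metric $w*l$, every triangle is isosceles with base $2\sin\theta$ and legs $2(\sinh^2\frac\eta2+\sin^2\frac\theta2)^{1/2}$. Its height is
$$2\Big(\sinh^2\frac\eta2+\sin^4\frac\theta2\Big)^{1/2}=\eta\big(\sqrt{1+c^{-2}}+o(1)\big).$$
Hence $(A_N,w*l)$ is a flat cylinder with geodesic boundary. Its circumference tends to $2\pi$ and its height tends to $\sqrt{1+c^{-2}}$.

The map from $\{1\leq|z|\leq e\}$ to $A_N$ which is affine on each ray has derivative tending uniformly to the identity. So the doubles of $A_N$ approximate the torus $\C/(2\Z+2\pi i\Z)$. They satisfy $\sum|K_i|=8\pi$. Their flat vertex scalings converge to the different torus
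$$\C/\big(2\sqrt{1+c^{-2}}\,\Z+2\pi i\Z\big).$$
Choosing $c$ with $e/(c-1)<\delta$ proves the theorem. \qed

\section{Non-conformal limits of discrete conformal maps}

There are two steps in the proof of Theorem \ref{flex}. We first find a triangulation on which $F$ is discrete conformal up to an error of high order. We then remove the error using the cotangent Laplacian.

Given a smooth function $W$, define the {\it defect} of a pair of points by
$$\operatorname{def}(z_1,z_2)=\log\frac{|F(z_1)-F(z_2)|}{|z_1-z_2|}-W(z_1)-W(z_2).$$

\begin{lemma}\label{chord}
Let $W=u/2$. Suppose the segment $z_1z_2$ has length $\ell$ and makes an angle $\gamma=O(\ell)$ with $\nu$ at its midpoint. Then
$$\operatorname{def}(z_1,z_2)=\tfrac12(\lambda^2-1)\gamma^2+\tfrac1{24}Q\ell^2+O(\ell^3).$$
\end{lemma}

\begin{proof}
The defect is a smooth function of the midpoint, $\gamma$ and $\ell$, and is even in $\ell$. At $\ell=0$ it equals $\frac12\log(\cos^2\gamma+\lambda^2\sin^2\gamma)$. So it remains to find the coefficient of $\ell^2$ at $\gamma=0$.

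Take $z_1,z_2$ to be the ends of an integral arc of $\nu$ of length $L$. Then $\gamma=O(L^2)$. Up to $O(L^3)$, the logarithm of the ratio of the image arc to the arc is $u+(u''+(u')^2)L^2/24$. Replacing the two arcs by their chords adds $(k^2-k_*^2)L^2/24$. Finally $W(z_1)+W(z_2)=u+u''L^2/8+O(L^3)$. The result follows.
\end{proof}

\subsection{An approximate solution}

Let $\phi=(s,y,W)$, where $(s,y)$ is a positively oriented smooth coordinate system on $B$ with inverse $Z$. For small $t>0$, consider the triangular lattice in the $(s,y)$-plane with vertices $(mt,jt^2)$, $m+j$ even, and edge vectors
$$v_0=(2t,0),\qquad v_\pm=(t,\pm t^2).$$
At a point with coordinates $\xi$, let $d_0,d_+,d_-$ be the defects of the pairs $Z(\xi\pm v/2)$ for $v=v_0,v_+,v_-$. They are smooth in $t$ and agree at $t=0$. Moreover $d_0$ is even in $t$ and $d_-(t)=d_+(-t)$. Therefore
$$E_0=d_0,\qquad E_1=\frac{d_+-d_-}{t},\qquad E_2=\frac{d_++d_--2d_0}{t^2}$$
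are smooth in $t$, including at $t=0$. They are jointly smooth in $t$ and in any parameters on which $\phi$ depends smoothly. Write $E(t,\phi)=(E_0,E_1,E_2)$.

By (\ref{ineq}) we may put $c=\sqrt{Q/(\lambda^2-1)}>0$.

\begin{lemma}\label{formal}
For each $N$ there are smooth $\phi_0,\dots,\phi_N$ on $B$ such that $\phi_t=\sum t^j\phi_j$ satisfies $E(t,\phi_t)=O(t^N)$. The leading term $\phi_0=(s,y,W)$ satisfies
\begin{equation}\label{lead}
W=u/2,\qquad \partial_\nu y=0,\qquad 2(\partial_\nu s)^2=c\,\partial_{i\nu}y .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be the angle from $\nu$ to $Z_s$, let $\beta=\operatorname{Im}(Z_y/Z_s)>0$, and let $\Lambda(\gamma)=u+\frac12\log(\cos^2\gamma+\lambda^2\sin^2\gamma)$. The chords corresponding to $v_\pm$ make angles $\gamma\pm t\beta+O(t^2)$ with $\nu$. Hence at $t=0$,
\begin{equation}\label{e01}
E_0=\Lambda(\gamma)-2W,\qquad E_1=2\beta\,\partial_\gamma\Lambda(\gamma).
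\end{equation}

Suppose now that $W=u/2$, $\partial_\nu y=0$, $\partial_{i\nu}y>0$ and $\partial_\nu s>0$. Then $\gamma=0$ and both expressions vanish. Put $\ell=t/\partial_\nu s$ and $\tilde c=2(\partial_\nu s)^2/\partial_{i\nu}y$. Up to $O(t^2)$, the three chords have lengths $2\ell,\ell,\ell$ and angles $0,\pm\tilde c\ell/2$. By Lemma \ref{chord}, at $t=0$,
\begin{equation}\label{e2}
E_2=\frac{(\lambda^2-1)\tilde c^2-Q}{4(\partial_\nu s)^2}.
\end{equation}
Take $y$ to be the transverse coordinate of the flow box, and obtain $s$ from (\ref{lead}) by integrating along $\nu$. This gives $\phi_0$ with $E(0,\phi_0)=0$.

We claim that the linearization $L$ of $E(0,\cdot)$ at $\phi_0$ is onto $C^\infty(B)^3$. By (\ref{e01}), its first component is $-2\dot W$. Since $\lambda\neq1$, its second component is a nowhere vanishing multiple of $\partial_\nu\dot y$. By (\ref{e2}), its third component is a nowhere vanishing multiple of $\partial_\nu\dot s$ plus terms in $\dot y$ and $\dot W$. So we can solve for $\dot W$, $\dot y$, $\dot s$ in this order by integrating along $\nu$.

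For $j\geq1$, adding $t^j\phi_j$ to $\phi_t$ changes $E(t,\phi_t)$ by $t^jL\phi_j+O(t^{j+1})$. The lemma follows by induction on $j$.
\end{proof}

\subsection{A proof of Theorem \ref{flex}}

Take $N=20$ in Lemma \ref{formal}. Use $\phi_t$ to place the lattice in $B$, and join adjacent vertices by segments. Consider the two triangles on a horizontal edge of length $2\ell+O(t^2)$. Their third vertices lie on opposite sides of the edge, at heights
$$\tfrac12(c\pm k)\ell^2+O(t^3).$$
For the triangles spanned by the images of the vertices under $F$, the heights are
$$\tfrac12e^u(\lambda c\pm k_*)\ell^2+O(t^3).$$
These four numbers are positive by (\ref{ineq}). So in both meshes the triangles are positively oriented, with sides of order $t$ and areas of order $t^3$. Each interior angle sum is a multiple of $2\pi$ and equals $2\pi+O(t)$, so it is $2\pi$.

We use the following consequence of degree theory. If orientation preserving local homeomorphisms converge uniformly to an embedding, then they are eventually injective on each compact subset of the interior. It shows that, after a slight shrinking, we have a triangulated polygonal disk $(\T,l)$ containing a neighborhood of the given compact set, and that the images of its vertices span a triangulated polygonal disk $(\T,l^F)$. By Lemma \ref{formal}, with $W$ the last component of $\phi_t$,
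$$\log(W*l)=\log l^F+O(t^{20}).$$

We look for $v$, vanishing at the boundary vertices, such that $(W+v)*l$ is flat. Let $\triangle$ be the cotangent Laplacian of $l^F$. It is the derivative of the curvature under vertex scaling \cite{luo}. If $\hat v$ is the piecewise linear extension of $v$, then by the Poincar\'e inequality,
$$\langle\triangle v,v\rangle=2\int|\nabla\hat v|^2\geq C^{-1}\int\hat v^2\geq C^{-1}t^3\sum v_i^2 .$$
There are $O(t^{-3})$ vertices. Hence $\|\triangle^{-1}\|\leq Ct^{-5}$ in the sup norm.

If the logarithmic edge lengths are within $t^3$ of $\log l^F$, then all angles are at least $t/C$. Their first and second derivatives in these variables are $O(t^{-1})$ and $O(t^{-3})$. So the interior curvature of $(W+v)*l$ is $\triangle v+\mathcal N(v)$, where $\mathcal N(0)=O(t^{19})$ and $\mathcal N$ has Lipschitz constant $O(t^7)$ on the ball $\|v\|_\infty\leq t^{10}$. Thus $-\triangle^{-1}\mathcal N$ is a contraction of this ball for small $t$. Its fixed point $v$ makes $(W+v)*l$ flat.

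The angles of this metric differ from those of $l^F$ by $O(t^9)$. Develop both metrics along chains of $O(t^{-3})$ triangles, starting from a common vertex and direction. The resulting vertex positions differ by $o(1)$. So the developing maps of $(W+v)*l$, taken linear on the triangles of $\T$, are local homeomorphisms converging uniformly to $F$. After one more shrinking they are injective, and hence discrete conformal. \qed

\begin{proof}[Proof of Corollary \ref{open}]
For $a>0$ and $b>1$, let $F(x,y)=(a^{-1}\tanh ax,\,by)$ and $\nu=\partial_x$. Then $\lambda>1$, $k=k_*=0$ and $Q=4a^2$, so (\ref{ineq}) holds. A smooth map which is $C^3$-close to $F$ on $\overline\D$ extends to one which is $C^3$-close to $F$ on a large square. It satisfies (\ref{ineq}) on a flow box containing $\overline\D$ in its interior. This proves the first statement. Letting $a\to0$ gives $(x,by)$, and composing with similarities gives the second statement.
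\end{proof}

\section{Vertex scaling of a triangle}

In \S4 and \S5, the letter $C$ denotes absolute constants. Let $\tau=\Delta z_1z_2z_3$ and $\tau'=\Delta z_1'z_2'z_3'$ be triangles with the same orientation such that $|z_i'-z_j'|=e^{w_i+w_j}|z_i-z_j|$. Let $\alpha_i,\alpha_i'$ be their angles and let $A=\area(\tau)$. Fix a function $H$ with $H'>0$ and $|H''|\leq H'/2$, so that
\begin{equation}\label{slow}
H'(s)\leq e^{|s-s'|/2}H'(s').
\end{equation}
Put $H_i=H(w_i)$ and define the {\it energy}
$$\mathcal E=\mathcal E(\tau)=\sum_{i=1}^3(\alpha_i-\alpha_i')H_i .$$

Let $g$ be the M\"obius transformation with $g(z_i)=z_i'$. The identity $|g(z)-g(\zeta)|^2=|g'(z)g'(\zeta)||z-\zeta|^2$ gives $e^{2w_i}=|g'(z_i)|$. If $g$ is a similarity, then $w$ is constant and $\mathcal E=0$. Otherwise, after moving the triangles rigidly, we have
$$g(z)=\mu^2/z,\qquad e^{-w_i}=|z_i|/\mu,\qquad \mu>0.$$
We assume this for the rest of the section.

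Since the orientations agree, $g$ maps the circumdisk of $\tau$ to that of $\tau'$. So $0$ lies outside the closed circumdisk of $\tau$. After rotating and relabelling,
$$z_1=r_1e^{-ia},\quad z_2=r_2,\quad z_3=r_3e^{ib},\qquad a,b\geq0,\quad 0<a+b<\pi .$$
Let $\sigma=1$ if $z_1,z_2,z_3$ are counterclockwise and $\sigma=-1$ otherwise. Put
$$r=\max r_i,\qquad y_i=(r_i/r_2)^\sigma,\qquad N=b(1-y_1)+a(1-y_3),$$
$$D=N+b(1-\sqrt{y_1})^2+a(1-\sqrt{y_3})^2 .$$

\begin{lemma}\label{pos}
We have $N\geq\frac16(y_1+y_3)ab(a+b)$ and $\mathcal E\geq H'(w_2)D$. In particular $\mathcal E\geq0$.
\end{lemma}

\begin{proof}
The signed area of $\tau$ is half of $r_1r_2\sin a+r_2r_3\sin b-r_1r_3\sin(a+b)$. For $\tau'$, the radii are inverted and the arguments change sign. Using $\tau$ if $\sigma=-1$ and $\tau'$ if $\sigma=1$, we get
\begin{equation}\label{sine}
y_1\sin b+y_3\sin a<\sin(a+b).
\end{equation}
The function $S(x)=\sin x/x$ satisfies $(\log S)'\leq-x/3$ on $(0,\pi)$. Hence $S(b)/S(a+b)\geq1+a(a+b)/6$, and likewise with $a,b$ exchanged. Dividing (\ref{sine}) by $S(a+b)$ gives the bound on $N$.

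Next, $\frac{z_j'-z_i'}{z_k'-z_i'}=\frac{z_j-z_i}{z_k-z_i}\cdot\frac{z_k}{z_j}$. Hence $\alpha_1-\alpha_1'=\sigma b$ and $\alpha_3-\alpha_3'=\sigma a$. Since the angle sums agree,
\begin{equation}\label{two}
\mathcal E=\sigma b(H_1-H_2)+\sigma a(H_3-H_2).
\end{equation}
As $y_i=e^{-\sigma(w_i-w_2)}$, integrating (\ref{slow}) gives
\begin{equation}\label{low}
\frac{\sigma(H_i-H_2)}{H'(w_2)}\geq2(1-\sqrt{y_i})=(1-y_i)+(1-\sqrt{y_i})^2 .
\end{equation}
Substituting this in (\ref{two}) proves the lemma.
\end{proof}

Let $\hat r$ and $\hat\omega$ be the real-affine functions on $\tau$ which agree with $|z|$ and $\bar z/|z|$ at the vertices. Put
$$\mathcal B=A\,(|d\hat r|+r|d\hat\omega|),$$
using operator norms. Since $|z_1-z_2|\leq|r_1-r_2|+r|\hat\omega(z_1)-\hat\omega(z_2)|$, we have $\mathcal B\geq A$.

\begin{lemma}\label{tri}
Let $\underline w=\min w_i$, and let $w_*$ be any number between $\min w_i$ and $\max w_i$. Then
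$$H'(w_*)A|d\hat r|\leq Cr^2\mathcal E,\qquad H'(\underline w)\mathcal B\leq Cr^2\mathcal E .$$
\end{lemma}

\begin{proof}
For functions $U,V$ on the vertices, put
$$[U,V]=(U_1-U_2)(V_3-V_2)-(U_3-U_2)(V_1-V_2).$$
Up to sign, this is the determinant with columns $1,U,V$. The affine extension of a real function $U$ has gradient of length $|[U,z]|/2A$. Writing $\varphi=\arg z$, we obtain
\begin{equation}\label{dets}
\begin{aligned}
2A|d\hat r|&=r_1r_2r_3\,\big|[e^{i\varphi},|z|^{-1}]\big|,\\
2A|d\hat\omega|&\leq|[\cos\varphi,z]|+|[\sin\varphi,z]| .
\end{aligned}
\end{equation}

{\bf Case 1.} Both $y_1$ and $y_3$ lie in $[\frac14,4]$. The inequalities are scale invariant, so assume $r_2=1$. All values of $H'$ involved are comparable. By Lemma \ref{pos}, it suffices to bound the brackets in (\ref{dets}) by $CD$.

Put $p=r_1-1$ and $q=r_3-1$. We have $0\leq N\leq D$ and $N=-\sigma(bp+aq)+O(bp^2+aq^2)$. So Lemma \ref{pos} gives
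$$ab(a+b)+bp^2+aq^2+|bp+aq|\leq CD.$$
We also have $(a+b)(b|p|+a|q|)\leq CD$. Indeed, if $a\leq b$, then $(a+b)a|q|\leq ab^2+aq^2$ and $b|p|\leq a|q|+CD$. The case $b\leq a$ is symmetric.

In each bracket in (\ref{dets}), $U$ is a smooth function of $\varphi$ alone and $V$ is a smooth function of $(|z|,\varphi)$. Taylor expansion at $z_2$ gives
$$[U,V]=-U_\varphi V_{|z|}(bp+aq)+O\big(bp^2+aq^2+ab(a+b)+b^2|p|+a^2|q|\big).$$
This is $O(D)$.

{\bf Case 2.} One of them, say $y_1$, is not in $[\frac14,4]$. Then $b\leq4D$, so $bH'(w_2)\leq4\mathcal E$. We claim that
\begin{equation}\label{abs}
b|H_1-H_2|+a|H_3-H_2|\leq C\mathcal E .
\end{equation}
If $y_1>4$, the first term of (\ref{two}) is non-positive. By (\ref{low}), its absolute value is at most $2bH'(w_2)(\sqrt{y_1}-1)\leq2\mathcal E$. If $y_1<\frac14$, the first term is non-negative. By (\ref{low}) and $N\geq0$, the second term is at least $aH'(w_2)(1-y_3)\geq-bH'(w_2)\geq-4\mathcal E$, so the first is at most $5\mathcal E$. In both cases (\ref{abs}) follows, since the two terms add up to $\mathcal E$.

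Let $I$ be the interval between $w_1$ and $w_2$, and let $m=\max(r_1,r_2)$. By (\ref{slow}),
$$\frac{|r_1-r_2|}{m}\max_IH'\leq C|H_1-H_2| .$$
The distance from $\underline w$ to $I$ is $\log(r/m)$. The distance from $w_*$ to $I$ is at most that from $w_3$ to $I$, which is at most $\log(r^2/(r_3m))$. So (\ref{slow}) and (\ref{abs}) give
$$H'(\underline w)\,b|r_1-r_2|\leq Cr\mathcal E,\qquad H'(w_*)\,b\,r_3|r_1-r_2|\leq Cr^2\mathcal E .$$
The same holds with $(b,r_1)$ and $(a,r_3)$ exchanged. Also $H'(\underline w)abr_2\leq\pi r\,bH'(w_2)\leq Cr\mathcal E$. On the other hand, by (\ref{dets}),
$$2A|d\hat r|\leq b\,r_3|r_1-r_2|+a\,r_1|r_3-r_2|,$$
$$A|d\hat\omega|\leq b|r_1-r_2|+a|r_3-r_2|+2abr_2 .$$
The lemma follows.
\end{proof}

\section{An energy estimate and a compactness lemma}

Let $l$ and $w*l$ be PL metrics on a compact oriented triangulated surface $S$, possibly with boundary. Let $h$ and $\rho$ refer to $l$. Choose positive $\kappa$ and $\epsilon$ with
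\begin{equation}\label{eps}
\sum_i|K_i(w*l)-K_i(l)|\leq\kappa,\qquad 10h\leq\epsilon,\qquad \rho\leq\epsilon^3\kappa .
\end{equation}
Let $x$ be the piecewise linear function with vertex values $x_i=e^{-w_i}$. We extend $w$ to $S$ by $W=-\log x$. Define a homeomorphism $f:(S,l)\to(S,w*l)$ in barycentric coordinates by
$$f\Big(\sum t_iz_i\Big)=\frac{\sum t_ix_iz_i'}{\sum t_ix_i}.$$
This is one of the projective interpolations studied in \cite{bbs}. Let $J$ be its Jacobian.

\begin{proposition}\label{main}
There is a union $G$ of triangles such that the following hold for every $M\in\R$.

(a) On $G$, we have $|df|\leq2e^{2W}$, $|df|^2\leq3J$ and $e^{4W}\leq2J$.

(b) We have
$$\int_{\{W\leq M\}}|\bar\partial f|+\int_{\{W\leq M\}-G}\big(|df|+e^{2W}\big)\leq Ce^{2M}\epsilon^2\kappa .$$

(c) There is $m\in[M-1,M]$, different from all $w_i$, such that
$$\length\{W=m\}\leq C\epsilon\kappa+C\sqrt{\kappa\area(G\cap\{M-1\leq W\leq M\})}.$$
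\end{proposition}

\begin{proof}
We use the notation of \S4 on each triangle. If $g$ is a similarity, we put $r=\infty$. Then $f=g$, $dW=0$, and the error terms below vanish. Otherwise $x=\hat r/\mu$ and $f=\mu^2\hat\omega/\hat r$. Hence
\begin{equation}\label{df}
e^{-2W}df=\hat r\,d\hat\omega-\hat\omega\,d\hat r,\qquad |df|\leq e^{2W}\mathcal B/A .
\end{equation}
Call a triangle {\it near} if $r\leq\epsilon$ and {\it far} otherwise.

Recall that the affine interpolant $\hat U$ of a function $U$ satisfies
$$|d\hat U-dU|\leq CR(\tau)\sup_\tau|d^2U| .$$
To see this, subtract the linear Taylor polynomial of $U$ at the vertex opposite the longest side. Then $|[U,z]|\leq Cl_1l_2l_3\sup|d^2U|$, while $l_1l_2l_3=4AR(\tau)$ and the diameter of $\tau$ is at most $2R(\tau)$.

On a far triangle, $0.9r\leq|z|\leq r$. If $\hat r,\hat\omega$ are replaced by $|z|,\bar z/|z|$, the form in (\ref{df}) becomes the rotation $-(\bar z/z)dz$. So on a far triangle, with $R=R(\tau)$,
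\begin{equation}\label{far}
\big|e^{-2W}df+(\bar z/z)dz\big|\leq\frac{CR}{r},\qquad |dW|\leq\frac Cr+\frac{CR}{r^2}.
\end{equation}
Let $G$ be the union of the far triangles with $R\leq c_0\epsilon$, where the absolute constant $c_0$ makes the first bound at most $1/4$. Then (a) holds.

Adding a constant to $w$ rescales the target and does not change $G$. So we may assume $M=0$. Take $H(s)=\tanh(s/4)$. It satisfies $|H''|\leq H'/2$ and $H'(s)\geq\frac14e^{-|s|/2}$. Collecting the angles at each vertex gives
\begin{equation}\label{sum}
\sum_\tau\mathcal E(\tau)=\sum_iH(w_i)\big(K_i(w*l)-K_i(l)\big)\leq\kappa .
\end{equation}
Every term on the left is non-negative by Lemma \ref{pos}.

To see (b), note that by (\ref{far}) the far triangles contribute at most $C\rho/\epsilon\leq C\epsilon^2\kappa$. Let $\tau$ be a near triangle meeting $\{W\leq0\}$, and let $\bar x=\max x_i=e^{-\underline w}\geq1$. Since $x/\bar x$ is at least one of the barycentric coordinates,
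\begin{equation}\label{strip}
\area(\tau\cap\{x\leq s\})\leq2As/\bar x .
\end{equation}
Summing over dyadic values of $s$, we get
$$\int_{\tau\cap\{W\leq0\}}e^{2W}\leq8A/\bar x\leq CAH'(\underline w).$$
By (\ref{df}), $\mathcal B\geq A$ and Lemma \ref{tri}, the contribution of $\tau$ is at most $C\epsilon^2\mathcal E(\tau)$. Now (b) follows from (\ref{sum}).

To see (c), it suffices by the coarea formula to bound the integral of $|dW|$ over $\Sigma=\{-1\leq W\leq0\}$. On a near triangle meeting $\Sigma$, we have $|dW|\leq|d\hat r|/\mu$ on $\Sigma$, and $\bar x=r/\mu$. By (\ref{strip}) and Lemma \ref{tri} with $w_*\in[-1,0]$, its contribution is at most $CA|d\hat r|/r\leq C\epsilon\mathcal E(\tau)$. The far triangles outside $G$ contribute at most $C\rho/\epsilon^2\leq C\epsilon\kappa$. On a triangle of $G$ meeting $\Sigma$, we have $|dW|\leq C/r$, and $A/r^2\leq C\mathcal E(\tau)$ by Lemma \ref{tri}. Hence $\int_{G\cap\Sigma}|dW|^2\leq C\kappa$. The Cauchy-Schwarz inequality completes the proof.
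\end{proof}

The proposition gives no control of $f$ where $W$ is large. The next lemma shows that none is needed when this region has short boundary.

\begin{lemma}\label{compact}
Let $f_n$ be Lipschitz local homeomorphisms from a disk $U$ to $\C$. Suppose $U$ is the disjoint union of open sets $Y_n,Z_n$ and a rectifiable set $\Gamma_n$ such that

(a) $\length(\Gamma_n)\to0$ and $\area(Z_n)\to0$,

(b) $|df_n|\leq a_n+b_n$ on $Y_n$, where $a_n$ is bounded in $L^2$ and $b_n\to0$ in $L^1$,

(c) $\int_{Y_n}|\bar\partial f_n|\to0$.

\noindent Then, after adding constants, a subsequence of $f_n$ converges locally uniformly to a holomorphic function.
\end{lemma}

\begin{proof}
Fix $\xi\in U$ and small $0<s_1<s_2$. Let $C_s$ be the circle of radius $s$ about $\xi$. By (a), the set $I_n$ of $s\in(s_1,s_2)$ with $C_s\subset Y_n$ has measure tending to $s_2-s_1$. By (b) and the Cauchy-Schwarz inequality,
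\begin{equation}\label{la}
\int_{I_n}\length f_n(C_s)\frac{ds}s\leq C_1\sqrt{\log(s_2/s_1)}+o(1),
\end{equation}
where $C_1$ depends only on the bound for $a_n$. So for large $n$, some $f_n(C_s)$ has length at most $2C_1/\sqrt{\log(s_2/s_1)}$. Since $f_n$ is open, this also bounds the diameter of the image of the enclosed disk. Hence $\{f_n\}$ is equicontinuous, and after adding constants a subsequence converges to some $f$.

For a test function $\chi$, Stokes' theorem on $Y_n$ gives
$$\Big|\int_{Y_n}f_n\bar\partial\chi\Big|\leq\sup|\chi|\int_{Y_n}|\bar\partial f_n|+\sup|\chi f_n|\length(\Gamma_n)\to0 .$$
Thus $\int f\bar\partial\chi=0$, and $f$ is holomorphic.
\end{proof}

\section{Proofs of the convergence theorems}

Let $f_n,W_n,G_n,J_n$ be the objects of \S5 for the $n$-th triangulation. From now on, constants may depend on the sequence but not on $n$. We use the relative isoperimetric inequality: if a curve system of length $L$ divides a connected, relatively compact, smoothly bounded domain $U$ into two parts, then the smaller part has area at most $C_UL^2$.

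\subsection{A proof of Theorem \ref{closed}}

The curvatures of $w_n*l_n$ are supported in $P$, are less than $2\pi$ and have a fixed sum. So (\ref{eps}) holds with a fixed $\kappa$ and with $\epsilon_n\to0$. Fix a coordinate disk $U_0$ whose concentric double is relatively compact in $X-P$. Add a constant to $w_n$ so that $0$ is a median of $W_n$ on $U_0$.

Let $N$ be a positive integer. One of the bands $\{j\leq W_n\leq j+1\}$, $1\leq j\leq N$, has area at most $C/N$, and the same holds for the negative bands. By Proposition \ref{main}(c), there are $m^+\in[1,N+1]$ and $m^-\in[-N-1,-1]$ with
\begin{equation}\label{short}
\length\{W_n=m^\pm\}\leq C(\epsilon_n+N^{-1/2}).
\end{equation}
Let $U\supset U_0$ be a connected smoothly bounded domain which is relatively compact in $X-P$. By the choice of the median and the isoperimetric inequality,
\begin{equation}\label{tight}
\area\big(U-\{m^-<W_n<m^+\}\big)\leq C_U(\epsilon_n^2+N^{-1}).
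\end{equation}

Since $w_n*l_n$ is flat on $X-P$, composing $f_n$ with a developing map gives a local homeomorphism $\Phi_n$ from the universal cover of $X-P$ to $\C$.

First take $N$ large and fixed. In a given coordinate disk, (\ref{short}) and (\ref{tight}) show that most concentric circles lie in $\{W_n<m^+\}$. By Proposition \ref{main}(a),(b), the integral of $|df_n|$ over this set is bounded. So one of these circles, of more than half the radius, has a $\Phi_n$-image of bounded length. By Stokes' theorem, for this circle $C_n$,
\begin{equation}\label{stokes}
\int_{\text{inside }C_n}J_n\leq\operatorname{diam}\Phi_n(C_n)\cdot\length\Phi_n(C_n).
\end{equation}
Hence $J_n$ is locally bounded in $L^1$. Also $|W_n|\leq N+1$ on at least half of $U_0$. By Proposition \ref{main}(b), all but $o(1)$ of this set lies in $G_n$. By part (a),
\begin{equation}\label{nondeg}
\liminf_n\int_{U_0}J_n>0 .
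\end{equation}

Next let $N=N_n\to\infty$ so slowly that $e^{2N_n}\epsilon_n^2\to0$. Let $Y_n,\Gamma_n,Z_n$ be the sets where $W_n$ is less than, equal to and greater than $m^+$. In each coordinate disk, condition (a) of Lemma \ref{compact} holds by (\ref{short}) and (\ref{tight}). Condition (b) holds by Proposition \ref{main}, with $a_n=C\sqrt{J_n}$. Condition (c) holds because passing from $l_n$ to a complex chart changes $|\bar\partial f_n|$ by a bounded factor and a term $o(1)|df_n|$. So a subsequence of $\Phi_n$ converges locally uniformly to a holomorphic function $\Phi$. It is not constant, by (\ref{stokes}) and (\ref{nondeg}).

The function $\Phi$ has no critical points. Indeed, fix $\xi$ and a sufficiently small disk $V$ about $\Phi(\xi)$. For large $n$, the component of $\Phi_n^{-1}(V)$ containing $\xi$ is relatively compact. It therefore covers $V$, and so is mapped injectively. It contains a fixed neighborhood of $\xi$. Hence $\Phi$ has local degree one.

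It follows that $|\Phi'||dz|$ defines a flat conformal metric on $X-P$. The locally defined maps $\Phi_n^{-1}\circ\Phi$ tend to the identity and are isometries from this metric to $f_n^*(w_n*l_n)$. On overlaps they differ by Euclidean motions tending to the identity. Patch them by a partition of unity, as in the proof of the Ehresmann-Thurston principle \cite[I.1.7]{ceg}. For each compact subsurface of $X-P$, this gives $(1+o(1))$-quasiconformal embeddings into $X_n=(X,w_n*l_n)$ which are homotopic to the inclusion.

Let $\gamma$ be an essential simple closed curve in $X$. The curves meeting $P$ have modulus zero, and modulus is continuous along increasing unions of curve families \cite{ziemer}. So the embeddings show that the extremal lengths satisfy
$$\limsup_n\Ext_{X_n}(\gamma)\leq\Ext_X(\gamma).$$
Applied to a finite filling system of curves, this shows that $\{X_n\}$ is precompact in Teichm\"uller space. Every limit point $Y$ satisfies $\Ext_Y\leq\Ext_X$. By Kerckhoff's formula \cite{ker},
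$$d(X,Y)=\tfrac12\log\sup_\gamma\frac{\Ext_Y(\gamma)}{\Ext_X(\gamma)},$$
we get $Y=X$. The argument applies to every subsequence, so $X_n\to X$. \qed

\subsection{A proof of Theorem \ref{jordan}}

Here $f_n$ is a homeomorphism onto $\Delta$, so $\int J_n=\area(\Delta)$. Since $\kappa_n\geq2\pi$, condition (\ref{eps}) holds with $\kappa=2\kappa_n$ and $\epsilon_n=10h_n+(\rho_n/\kappa_n)^{1/3}$. By assumption $\epsilon_n\kappa_n\to0$.

Define $M_n$ by $e^{2M_n}=1/\epsilon_n$, and let $M\geq M_n$. By Proposition \ref{main}(a), the part of the band $\{M-1\leq W_n\leq M\}$ in $G_n$ has area at most $C\epsilon_n^2$. By (b), the whole band has area at most $C\epsilon_n^2\kappa_n$. By (c), it contains a level set of length at most $C\epsilon_n\kappa_n$.

Let $U$ be a connected smoothly bounded domain which is relatively compact in $\Omega$. Let $\bar m_n$ be a median of $W_n$ on $U$. We claim that $\bar m_n<M_n+1$ for large $n$. Otherwise, choose short level sets with values in $[\bar m_n-2,\bar m_n-1]$ and $[\bar m_n+1,\bar m_n+2]$. The part of $U$ between these levels has area $o(1)$. So do the two other parts, by the isoperimetric inequality. This is impossible.

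Now choose a short level set $\Gamma_n=\{W_n=m_n\}$ with $m_n\in[M_n+2,M_n+3]$, and put $Y_n=\{W_n<m_n\}$. By the claim and the isoperimetric inequality, for every $U$ as above,
\begin{equation}\label{big}
\text{one component of $U\cap Y_n$ has area tending to $\area(U)$.}
\end{equation}
Since $e^{2m_n}\epsilon_n^2\kappa_n\to0$, conditions (b) and (c) of Lemma \ref{compact} hold on all of $Y_n$. So $\{f_n\}$ is equicontinuous in $\Omega$ and its limits are holomorphic.

It remains to treat the boundary. Fix $o\in\Omega$. By Rad\'o's theorem \cite[Theorem 2.11]{pom}, the Riemann mappings $\psi_n:\overline\D\to\overline{\Omega_n}$ with $\psi_n(0)=o$ and $\psi_n'(0)>0$ converge uniformly to the Riemann mapping $\psi:\overline\D\to\overline\Omega$. We claim that $\{f_n\circ\psi_n\}$ is equicontinuous at each $\zeta\in\partial\D$.

Let $\xi=\psi(\zeta)$ and fix small $0<s_1<s_2$. Let $V$ be the intersection of $\D$ with a disk about $\zeta$, chosen so that $\psi_n(V)$ is within $s_1$ of $\xi$ for large $n$. For $s\in(s_1,s_2)$, some component $\gamma_s$ of $\Omega_n\cap\{|z-\xi|=s\}$ separates $o$ from $\psi_n(V)$. Apply (\ref{big}) to a domain containing a small disk about $o$ and a small closed disk in $\psi(V)$. The large component meets both disks, so it meets $\gamma_s$. Hence $\gamma_s\subset Y_n$ whenever the circle misses $\Gamma_n$. As in (\ref{la}), for large $n$ there is an $s$ with
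$$\length f_n(\gamma_s)\leq C/\sqrt{\log(s_2/s_1)}.$$

If $s_2$ is small, then by the uniform convergence of $\psi_n$, the ends of $\gamma_s$ are joined by a boundary arc of small diameter. The piece of $\Omega_n$ bounded by this arc and $\gamma_s$ is small. It does not contain $o$, so it contains $\psi_n(V)$. Its closure contains at most one marked vertex. If also $s_2/s_1$ is large, the crosscut $f_n(\gamma_s)$ divides $\Delta$ into a piece of diameter at most $C\length f_n(\gamma_s)$ and a piece containing at least two corners. So $f_n(\psi_n(V))$ lies in the first piece. This proves the claim.

Thus every subsequence of $f_n\circ\psi_n$ has a further subsequence converging uniformly on $\overline\D$. The limit is holomorphic in $\D$ and maps $\partial\D$ to $\partial\Delta$ with degree one. By the argument principle it is a conformal map onto the interior of $\Delta$. It sends the preimages of the marked points to the corners. Hence $f_n$ converges uniformly to the Riemann mapping.

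Finally, $f_n$ and the discrete uniformization map send each triangle onto the same triangle. The diameters of these images tend to zero, since $h_n\to0$ and $f_n$ converges uniformly. So the two sequences have the same limit. \qed

\section{Two conjectures on limits of discrete conformal maps}

Theorem \ref{flex} gives a sufficient condition for a map to be a limit. We have not proved a necessary condition. Along straight principal lines with straight images, (\ref{ineq}) prescribes the sign of a Schwarzian derivative. This suggests that the flexibility is not unlimited.

\begin{conj}
There is a smooth orientation preserving embedding of $\overline\D$ in $\C$ which is not a uniform limit of discrete conformal maps.
\end{conj}

The total curvature enters our convergence proofs through (\ref{sum}). For this reason Theorem \ref{jordan} does not cover boundaries which zigzag at the scale of the mesh. We expect that no assumption on the boundary is needed for the following interior statement.

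\begin{conj}
Suppose discrete conformal maps converge locally uniformly to a homeomorphism $F$, and the largest circumradius of their triangulations tends to zero. Then $F$ is conformal.
\end{conj}

\end{document}
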